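\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pt}{\mathbb P^2}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\title{A short proof of the weighted version of\\ Zariski's hyperplane section theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short, self-contained proof of Shimada's weighted version of Zariski's hyperplane section theorem (\cite{ShW}; see also \cite{ShA}). The proof rests on one change of variables, and the only fibrations in it have a punctured line as fiber. The classical theorem is not assumed, but comes out as a special case. We also give a short derivation of the main application in \cite{ShW}, the comparison theorem for the pull-back of a plane curve by a general endomorphism of $\Pt$.

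\medskip
We work over $\C$. Fix positive integers $d_1,\dots,d_n$, and let $\Gm$ act on $\A^n$ by
\[
\lambda\cdot(x_1,\dots,x_n)=(\lambda^{d_1}x_1,\dots,\lambda^{d_n}x_n).
\]
Let $F$ be a non-zero polynomial with $F(\lambda\cdot x)=\lambda^dF(x)$, where $d>0$, and put
\[
\Sigma=\{F=0\},\qquad U=\A^n\setminus\Sigma .
\]
The orbit $\lambda\mapsto\lambda\cdot x$, $|\lambda|=1$, of the base point defines an element $\zeta\in\pi_1(U)$. It is central, because applying the circle action to any loop sweeps out a torus. Thus $\pi_1(U)/\langle\zeta\rangle$ is the cokernel of the homomorphism $\pi_1(\Gm)\to\pi_1(U)$ given by the action.

Let $A$ be the vector space of tuples $f=(f_1,\dots,f_n)$, where $f_i$ is a form of degree $d_i$ in $\xi_0,\xi_1,\xi_2$. For $f\in A$, write $F_f=F(f_1,\dots,f_n)$, and let $C_f\subset\Pt$ be the zero set of this form. The word \emph{general} refers to a non-empty Zariski open set.

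\begin{theorem}
For general $f\in A$, we have $\pi_1(\Pt\setminus C_f)\cong\pi_1(U)/\langle\zeta\rangle$.
\end{theorem}

This is \cite[Theorem 1]{ShW}, where it is stated for reduced $\Sigma$ and $n\ge2$. When all weights equal $1$ and $n\ge 3$, it is the theorem of Zariski \cite{Z}, \cite{HL} on a general plane section of a projective hypersurface.

\medskip
Next, let $C\subset\Pt$ be a reduced curve of degree $d$. Its linking number homomorphism
$\ell:\pi_1(\Pt\setminus C)\to\Z/(d)$
sends a loop to the intersection number, modulo $d$, of $C$ with a disc bounded by the loop. Following \cite{ShW}, we define
\[
\tilde\ell:\Z\times\pi_1(\Pt\setminus C)\longrightarrow\Z/(d),\qquad
\tilde\ell(\nu,\alpha)=\ell(\alpha)-\nu .
\]

\begin{theorem}
Let $\varphi:\Pt\to\Pt$ be given by three general forms of degree $k\ge1$. Then
$\pi_1(\Pt\setminus\varphi^{-1}(C))\cong\Ker\tilde\ell\,/\,((kd)\times\{1\})$.
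\end{theorem}

\begin{corollary}
The group $\pi_1(\Pt\setminus\varphi^{-1}(C))$ is a central extension of $\pi_1(\Pt\setminus C)$ by $\Z/(k)$. It is abelian exactly when $\pi_1(\Pt\setminus C)$ is.
\end{corollary}

\begin{corollary}
For a general line $L$, the group $\pi_1(\Pt\setminus(C\cup L))$ is isomorphic to $\Ker\tilde\ell$. It is abelian exactly when $\pi_1(\Pt\setminus C)$ is.
\end{corollary}

These three statements are also Shimada's. He used them to produce infinitely many Zariski pairs, and infinitely many curves whose complements have finite non-abelian fundamental groups.

\medskip
The proof of Theorem 1 in \cite{ShW} works with the family of all the curves $C_f$. It compares a general member with the total space by quoting \cite[Theorem 1]{ShT}. To apply that theorem, it shows that non-reduced members occur only in codimension $\ge2$, through an analysis of the irreducible components of the tangent scheme of $\Sigma$. The quoted theorem was later reproved and extended \cite{ShV}, \cite{ShK}, and general translates of a morphism to a Grassmannian are treated in \cite{ShG}. We know of no earlier proof of Theorem 1 that avoids a general result of this kind.

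Here we need neither that theorem nor the codimension estimate, and we use no stratification, Morse theory or resolution of singularities. We vary only the constant terms of the polynomials $f_i(1,u,v)$, which leads to the hypersurface
\begin{equation}\label{eq:idea}
F\bigl(f(1,u,v)+t\bigr)=0,\qquad (t,u,v)\in\A^n\times\A^2 .
\end{equation}
Its complement is visibly $U\times\A^2$. Its equation is monic in $v$, and its section over a line $t=a+ub$ of the $(t,u)$-space is again a curve of the family. These remarks reduce the theorem to van Kampen's presentation.

The complement of \eqref{eq:idea} replaces the total space used in \cite[\S1, Claim 1]{ShW}. Our two lemmas are classical in substance, and we include their proofs so that nothing is hidden in them. Lemma 1 is the theorem of Zariski and van Kampen \cite{vK}; for its surjectivity part in this affine form, see Bessis \cite[Theorem 2.5]{B} and Kaliman \cite[Lemma 4.2]{K}. Lemma 2 is an affine form of Zariski's theorem, and its hypothesis is close to that of \cite[Theorem 3.2]{K}. The contribution of this note is the reduction through \eqref{eq:idea}.

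\section{Proof of the weighted hyperplane section theorem}

Let $Z$ be a hypersurface in a smooth connected variety $M$. A \emph{meridian} of a component of $Z$ is the boundary of a small smooth disc that meets $Z$ only once, transversely, at a smooth point of $Z$ on that component. It is joined to the base point by any path. We use the following standard fact (cf.\ \cite[Lemma 2.1]{B}).
\begin{itemize}
\item[(M)] \emph{The map $\pi_1(M\setminus Z)\to\pi_1(M)$ is surjective. Its kernel is normally generated by any set of meridians, one for each irreducible component of $Z$.}
\end{itemize}
It is obtained by putting loops and homotopies in general position with respect to $Z$, the smooth locus of each component being connected.

The irreducible factors of $F$ are weighted homogeneous, and $U$ and $C_f$ do not depend on their multiplicities. So we may assume that $F$ is square-free. Put $L_\infty=\{\xi_0=0\}$, and give $\A^2=\Pt\setminus L_\infty$ the coordinates $u=\xi_1/\xi_0$, $v=\xi_2/\xi_0$. We consider only $f$ in the non-empty Zariski open set
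\[
A_0=\{f\in A\;;\;F_f(0,0,1)\ne0\}.
\]
The polynomial map $p(u,v)=f(1,u,v)$ sends $\A^2\setminus C_f$ to $U$, and induces
\[
p_*:\pi_1(\A^2\setminus C_f)\longrightarrow\pi_1(U).
\]

\begin{claim}
The homomorphism $p_*$ takes a meridian of $L_\infty$ to $\zeta^{-1}$.
\end{claim}

\begin{claim}
For general $f$, the homomorphism $p_*$ is an isomorphism.
\end{claim}

By (M), the group $\pi_1(\Pt\setminus C_f)$ is obtained from $\pi_1(\A^2\setminus C_f)$ by killing a meridian of $L_\infty$. So the two claims prove Theorem 1.

\begin{proof}[Proof of Claim 1]
Since $(0:0:1)\notin C_f$, the loop $(\lambda:0:1)$, $|\lambda|=\varepsilon$, is a meridian of $L_\infty$ for small $\varepsilon$. Its image under $p$ is
\[
f(1,0,\lambda^{-1})=\lambda^{-1}\cdot f(\lambda,0,1).
\]
The loops $\lambda^{-1}\cdot f(\tau\lambda,0,1)$, $0\le\tau\le1$, stay in $U$. They deform this image to an orbit run backwards. As $U$ is connected and $\zeta$ is central, the image represents $\zeta^{-1}$.
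\end{proof}

For Claim 2 we need two lemmas. Let $P(w,v)$ be a square-free polynomial on $\A^m\times\A^1$ that is \emph{monic} in $v$. By this we mean that, up to a non-zero constant factor,
\[
P=v^e+c_1(w)v^{e-1}+\dots+c_e(w),\qquad e\ge1 .
\]
By Gauss's lemma, its discriminant with respect to $v$ is a non-zero polynomial in $w$. Let $\Delta\subset\A^m$ be the zero set of the discriminant, and put $B=\A^m\setminus\Delta$. Let $X=\{P\neq0\}$, and write $X_S$ for the part of $X$ lying over $S\subset\A^m$.

Over $B$, the $e$ roots of $P$ are distinct and vary holomorphically, so $X_B\to B$ is a locally trivial fibration with connected fibers. Every root satisfies $|v|<1+\max_j|c_j(w)|$. Hence
\[
s(w)=\Bigl(w,\;2+\sum\nolimits_j|c_j(w)|^2\Bigr)
\]
is a smooth section of $X$ over all of $\A^m$. For $b\in B$, the section splits the homotopy exact sequence and gives
\begin{equation}\label{eq:split}
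\pi_1(X_B)=\pi_1(X_b)\rtimes s_*\pi_1(B).
\end{equation}
For $\gamma\in\pi_1(X_b)$ and $\beta\in\pi_1(B)$, we write $\gamma^\beta=s_*(\beta)^{-1}\gamma\,s_*(\beta)$.

\begin{lemma}
The map $\pi_1(X_b)\to\pi_1(X)$ is surjective, and its kernel is normally generated by the elements $\gamma^{-1}\gamma^\beta$.
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the irreducible components of $\Delta$. Each $X_{\Delta_j}$ is a non-empty Zariski open subset of $\Delta_j\times\A^1$, so these are the irreducible components of $X_\Delta$. The section $s$ carries a meridian of $\Delta_j$ to a meridian of $X_{\Delta_j}$. By (M) for $\Delta\subset\A^m$, the meridians of the $\Delta_j$ normally generate $\pi_1(B)$. By (M) for $X_\Delta\subset X$, the group $\pi_1(X)$ is therefore the quotient of $\pi_1(X_B)$ by the normal closure of $s_*\pi_1(B)$. Now use \eqref{eq:split}.
\end{proof}

\begin{lemma}
Let $\Lambda\subset\A^m$ be a line. Suppose that all lines in a neighborhood of $\Lambda$ meet $\Delta$ in the same number of points. Then $\pi_1(X_\Lambda)\to\pi_1(X)$ is an isomorphism.
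\end{lemma}

\begin{proof}
First we show that $\pi_1(B\cap\Lambda)\to\pi_1(B)$ is surjective. This is clear if $\Delta$ is empty. Otherwise, let $Q$ be a square-free equation of $\Delta$, of degree $r$. A general line meets $\Delta$ in exactly $r$ points, and hence so does $\Lambda$. Choose affine coordinates in which $\Lambda$ is the last axis. As $Q|_\Lambda$ has exactly $r$ distinct roots, $Q$ is monic in the last coordinate, and $\Lambda$ lies over a point where the discriminant of $Q$ is non-zero. Lemma 1, applied to $Q$, gives the surjectivity.

Now take $b\in B\cap\Lambda$, and apply Lemma 1 to $P$ and to $P|_{\Lambda\times\A^1}$, with the same section $s$. The restriction is square-free, since its discriminant is non-zero at $b$. We obtain $\pi_1(X)$ and $\pi_1(X_\Lambda)$ as quotients of $\pi_1(X_b)$ by the relations $\gamma=\gamma^\beta$, where $\beta$ runs through $\pi_1(B)$ and $\pi_1(B\cap\Lambda)$ respectively. The second group acts through its surjection onto the first, so the two sets of relations coincide.
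\end{proof}

\begin{proof}[Proof of Claim 2]
For $f\in A_0$, the polynomial $F_f(1,u,v)$ has leading term $F_f(0,0,1)v^d$ in $v$. Let $D_f(u)$ be its discriminant with respect to $v$, and let $N(f)\le\infty$ be the number of distinct roots of $D_f$. The coefficients of $D_f$ are polynomials in $f$, and $N(f)$ is determined by the degree of $D_f$ and the rank of the Sylvester matrix of $D_f$ and $D_f'$. Hence $N$ is constant on a non-empty Zariski open set $A_1\subset A_0$.

Fix $f\in A_1$. We apply the lemmas with $w=(t,u)\in\A^n\times\A^1$ and
\[
P(t,u,v)=F\bigl(p(u,v)+t\bigr).
\]
Since all $d_i$ are positive, the leading term of $P$ in $v$ is still $F_f(0,0,1)v^d$, so $P$ is monic. The map
\begin{equation}\label{eq:shear}
(t,u,v)\longmapsto\bigl(p(u,v)+t,\;u,\;v\bigr)
\end{equation}
is an automorphism of $\A^{n+2}$, and $P$ is the pull-back of $F$ under it. Therefore $P$ is square-free, and \eqref{eq:shear} identifies $X$ with $U\times\A^2$.

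Let $\Lambda$ be the line $t=0$ in the $(t,u)$-space. The lines near $\Lambda$ are given by $t=a+ua'$ with small $a,a'\in\C^n$. Over such a line we have
\[
P(a+ua',u,v)=F_g(1,u,v),\qquad\text{where}\quad
g_i=f_i+\xi_0^{d_i-1}(a_i\xi_0+a_i'\xi_1).
\]
So this line meets $\Delta$ in $N(g)$ points. For small $a,a'$ the tuple $g$ lies in $A_1$, and $N(g)=N(f)$. By Lemma 2, the composite
\[
\A^2\setminus C_f\;=\;X_\Lambda\;\hookrightarrow\;X\;\cong\;U\times\A^2\;\longrightarrow\;U
\]
induces an isomorphism of fundamental groups. This composite is $p$.
\end{proof}

\section{Proof of the comparison theorem}

Let $F$ be a square-free equation of $C$, let $U=\A^3\setminus\{F=0\}$, and put $G=\pi_1(U)$. The projection $q:U\to\Pt\setminus C$ is a $\Gm$-bundle. Thus $q_*$ is surjective, and its kernel is generated by the central class $z$ of a fiber. If all three variables have weight $k$, then $\zeta=z^k$ and $C_f=\varphi^{-1}(C)$. Theorem 1 gives
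\begin{equation}\label{eq:quot}
\pi_1(\Pt\setminus\varphi^{-1}(C))\cong G/\langle z^k\rangle .
\end{equation}

As in \cite[\S2]{ShW}, we identify $G$ with $\Ker\tilde\ell$. The map $F:U\to\Gm$ does this directly. Consider
\[
\theta=(F_*,q_*):G\longrightarrow\Z\times\pi_1(\Pt\setminus C).
\]
We have $\theta(z)=(d,1)$ and $\Ker q_*=\langle z\rangle$, so $z$ has infinite order and $\theta$ is injective. Both $F_*$ and $\ell\circ q_*$ take the value $1$ on a positively oriented meridian of any component of $\{F=0\}$. These meridians normally generate $G$ by (M), so $\theta(G)\subset\Ker\tilde\ell$.

Conversely, let $(\nu,\alpha)\in\Ker\tilde\ell$, and choose $\gamma\in G$ with $q_*(\gamma)=\alpha$. Then $\nu-F_*(\gamma)=jd$ for some integer $j$, and $\theta(\gamma z^j)=(\nu,\alpha)$. Hence $\theta$ maps $G$ isomorphically onto $\Ker\tilde\ell$. Since $\theta(z^k)=(kd,1)$, Theorem 2 follows from \eqref{eq:quot}.

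\medskip
The kernel of $G/\langle z^k\rangle\to G/\langle z\rangle=\pi_1(\Pt\setminus C)$ is central and cyclic of order $k$. If $\pi_1(\Pt\setminus C)$ is abelian, then so is $G$, because $\theta$ is injective, and hence so is $G/\langle z^k\rangle$. The converse holds, for $G$ and for $G/\langle z^k\rangle$, because $\pi_1(\Pt\setminus C)$ is a quotient of both. This proves Corollary 1.

\medskip
Finally, take $k=1$. Then $\varphi$ is a general projective transformation, and $L=\varphi(L_\infty)$ is a general line. The map $\varphi$ identifies $\A^2\setminus C_f$ with $\Pt\setminus(C\cup L)$. Claim 2 now gives $\pi_1(\Pt\setminus(C\cup L))\cong G\cong\Ker\tilde\ell$. Together with the preceding paragraph, this proves Corollary 2. \qed

\end{document}
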